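\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Conditional Sure Screening\\ without Empirical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
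\maketitle

\begin{abstract}
Conditional screening ranks covariates by their coefficients in small generalized linear models that share a known set of variables. Barut, Fan and Verhasselt showed that these coefficients converge uniformly and that thresholding them retains every active variable, with an exponential bound on the probability of failure. Their proof depends on empirical process theory. We obtain the same bound from Hoeffding's inequality for scalar averages. With $q$ conditioning variables, it is enough to examine the score at $2(q+1)$ nonrandom points, namely the minimizers of linearly tilted population risks. The proof needs no symmetrization, contraction, covering argument or sample Hessian. A short proof of the accompanying bound on the number of selected variables is included.
\end{abstract}

\section{INTRODUCTION}

In genomics, finance and other fields, a regression may have far more covariates than observations, and most of them have to be discarded before a joint model can be fitted. Sure independence screening \citep{FL08} does this by ranking the covariates one at a time. Its theory for generalized linear models is due to \citet{FS10}. Such a ranking can overlook a variable whose effect is masked by others. \citet{BFV}, henceforth BFV, therefore fit each candidate together with a known set of $q$ variables, a method they call conditional sure independence screening (CSIS). Their main result is Theorem 3 in the arXiv version, whose numbering we use. It states that the fitted coefficients converge uniformly and that no active variable is lost, outside an event of exponentially small probability.

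The difficulty in that result is carried by Theorem 1 of \citet{FS10}. There the supremum of the centered log-likelihood over a ball is controlled by symmetrization, the contraction principle and Massart's concentration inequality. Similar suprema appear in later work on conditional selection \citep{ZHL20}.

The general theory of convex minimization offers other routes, but they either give less or assume more. \citet{Hab89} and \citet{HP93} prove limit theorems, and the exponential bound of \citet{Nie92} concerns deviations of fixed size, whereas screening needs deviations that shrink with $n$. \citet{SH00} reduce the problem to finitely many directional derivatives when the minimum is sharp, which a smooth interior minimum is not. The score at a single point suffices if the sample Hessian and its variation are controlled \citep{Kuc18}, or if each individual loss is strongly convex \citep{Milz21}. BFV assume a lower bound on the growth of the population risk only.

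In one dimension none of these tools is needed. If a convex function has a negative derivative at $\beta_0-\delta$ and a positive derivative at $\beta_0+\delta$, its minimizer lies between the two points. This observation goes back at least to \citet{Hub64}. It is combined with Hoeffding's inequality for quantiles in \citet[Theorem 2.3.2]{Ser80}, and for general scalar convex M-estimators in \citet{Fer23}. These are the closest precedents of our argument.

To see how it extends, let $\hat\bbeta$ minimize a convex sample risk $F_n$. Every point $\bv$ confines $\hat\bbeta$ to a half-space,
\[
\nabla F_n(\bv)^T(\hat\bbeta-\bv)\le 0,
\]
an inequality associated with \citet{Min62}. To bound the $k$th coordinate of $\hat\bbeta$, we would like the normal of this half-space to be close to a multiple of the coordinate vector $\be_k$. We thus take $\bv$ to minimize the tilted population risk $F(\bbeta)\mp\lambda\beta_k$, so that $\nabla F(\bv)=\pm\lambda\be_k$ when $\bv$ is interior. For example, in least squares with Gram matrix $\bSigma$ and population minimizer $\bbeta_0$, the points are $\bbeta_0\pm\lambda\bSigma^{-1}\be_k$. In general, the growth of $F$ keeps them near $\bbeta_0$. They do not depend on the data, so each coordinate of $\nabla F_n(\bv)$ is an ordinary average.

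In this paper we turn this choice of test points into a complete proof of the theorem of BFV. The only probabilistic result quoted is Hoeffding's inequality. Section 2 describes the model and the procedure. Section 3 states the results, first for the population and then for the sample, and compares our conditions with those of BFV. All proofs are in the Appendix.

\section{CONDITIONAL INDEPENDENCE SCREENING}

\subsection{The Model}

We observe $n$ independent copies of $(\bX,Y)$, where $\bX=(X_1,\ldots,X_p)^T$. Given $\bX$, the response has density
\begin{equation}\label{glm}
\exp\{y\theta^\star-b(\theta^\star)+c(\bX;y)\},\qquad \theta^\star=\bX^T\bbeta^\star .
\end{equation}
The cumulant function $b:\R\to\R$ has a continuous positive second derivative, and $\E(Y|\bX)=b'(\theta^\star)$. The loss is $l(\theta,y)=b(\theta)-\theta y$. We write $\PP_n$ for the sample average, $I(\cdot)$ for an indicator and $\|\cdot\|$ for the Euclidean norm.

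\subsection{The Screening Rule}

Let $\mC=\{1,\ldots,q\}$ index the conditioning variables, one of which is the constant $1$. Let $\mD$ index the other $d=p-q$ variables. The active candidates form the set $\mM_{\star\mD}=\{j\in\mD:\beta_j^\star\ne0\}$, of size $s$.

For $j\in\mD$ put $\bX_{\mC j}=(\bX_\mC^T,X_j)^T$. Let $\hat\bbeta^M_{\mC j}$ minimize $\PP_n l(\bX_{\mC j}^T\bbeta,Y)$ over $\mB=[-B,B]^{q+1}$, and let $\hat\beta_j^M$ be its last coordinate. CSIS with threshold $\gamma$ selects
\[
\hat\mM_{\mD,\gamma}=\{j\in\mD:|\hat\beta_j^M|>\gamma\}.
\]
Throughout, $q$, $B$, $b$ and the constants in the conditions are fixed, while $p$, $\bbeta^\star$ and the law of $\bX$ may change with $n$. Errors are measured on the scale $n^{-\kappa}$ with $0\le\kappa<1/2$. (For $\kappa<0$ there is nothing to prove, since $\mB$ is bounded.)

\section{SURE SCREENING PROPERTIES}

An active variable survives if its population coefficient is large and the estimation error is small. We treat these two requirements in turn.

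\subsection{The Population Level}

Let $\bbeta^M_{\mC j}\in\mB$, with last coordinate $\beta_j^M$, minimize $\E\, l(\bX_{\mC j}^T\bbeta,Y)$. Let $\bbeta_\mC^M$ minimize $\E\, l(\bX_\mC^T\bbeta,Y)$. As in BFV, these are interior minimizers and satisfy the score equations
\begin{equation}\label{score}
\E\{Y-b'(\theta_j)\}\bX_{\mC j}=0,\qquad \E\{Y-b'(\theta_\mC)\}\bX_\mC=0,
\end{equation}
where $\theta_j=\bX_{\mC j}^T\bbeta^M_{\mC j}$ and $\theta_\mC=\bX_\mC^T\bbeta_\mC^M$. Write $\tilde X_j$ for the residual of $X_j$ after population least-squares regression on $\bX_\mC$. BFV measure the signal by the conditional linear covariance
\[
\rho_j=\Cov_L(Y,X_j|\bX_\mC)=\E\,\tilde X_j\{Y-b'(\theta_\mC)\}.
\]
They also use the slope $m_j=\{b'(\theta_j)-b'(\theta_\mC)\}/(\theta_j-\theta_\mC)>0$, read as $b''(\theta_j)$ when $\theta_j=\theta_\mC$. The following are their Condition 1 and Theorem 2.

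\begin{condition}\label{c1}
There are constants $c_1,c_2>0$ such that
\begin{enumerate}
\item[(i)] $|\rho_j|\ge c_1n^{-\kappa}$ for all $j\in\mM_{\star\mD}$;
\item[(ii)] $\E\, m_jX_j^2\le c_2$ for all $j\in\mD$.
\end{enumerate}
\end{condition}

\begin{thm}\label{t1}
Under Condition \ref{c1}, $|\beta_j^M|\ge (c_1/c_2)n^{-\kappa}$ for every $j\in\mM_{\star\mD}$.
\end{thm}

Appendix \ref{a1} proves this with one application of the Cauchy--Schwarz inequality.

\subsection{The Sample Level}

Let $K_n\ge t_0$ be truncation levels. With the constants of Condition \ref{c2} below, set
\[
K_n^\star=r_0K_n^\alpha/s_0,\qquad
k_n=\max_{|\theta|\le K_nB(q+1)}|b'(\theta)|+K_n^\star,\qquad r_2=qr_1+s_1 .
\]

\begin{condition}\label{c2}
There are positive constants $r_0,r_1,s_0,s_1,\alpha,V,\varepsilon_1$ and $t_0\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] $\PP(|X_j|>t)\le r_1\exp(-r_0t^\alpha)$ for all $j\le p$ and $t\ge t_0$, and
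\[
\E\exp\{b(\theta^\star+s_0)-b(\theta^\star)\}+\E\exp\{b(\theta^\star-s_0)-b(\theta^\star)\}\le s_1 .
\]
\item[(ii)] For all $j\in\mD$ and $\bbeta\in\mB$,
\[
\E\{l(\bX_{\mC j}^T\bbeta,Y)-l(\bX_{\mC j}^T\bbeta_{\mC j}^M,Y)\}\ge V\|\bbeta-\bbeta^M_{\mC j}\|^2 .
\]
\item[(iii)] At least one of the following holds:
\begin{enumerate}
\item[(a)] $nr_2\exp(-r_0K_n^\alpha)\le1$ for all large $n$;
\item[(b)] $\E\, b(\bX_{\mC j}^T\bbeta)I(\|\bX_{\mC j}\|_\infty>K_n)=o(n^{-1})$, uniformly over $j\in\mD$ and over $\bbeta\in\mB$ with $\|\bbeta-\bbeta_{\mC j}^M\|\le\varepsilon_1$.
\end{enumerate}
\end{enumerate}
\end{condition}

We can now state the main theorem, which is proved in Appendix \ref{a2}.

\begin{thm}\label{t2}
Assume Condition \ref{c2} and $n^{1-2\kappa}(k_nK_n)^{-2}\to\infty$.
\begin{enumerate}
\item[(i)] For every $c_3>0$ there is $c_4>0$ such that, for all large $n$,
\[
\PP\Big(\max_{j\in\mD}|\hat\beta_j^M-\beta_j^M|\ge c_3n^{-\kappa}\Big)\le d\,\eta_n,
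\]
where
\begin{equation}\label{eta}
\eta_n=\exp\{-c_4n^{1-2\kappa}(k_nK_n)^{-2}\}+nr_2\exp(-r_0K_n^\alpha).
\end{equation}
\item[(ii)] Assume also Condition \ref{c1}, and let $\gamma=c_5n^{-\kappa}$ with $c_5\le c_1/(2c_2)$. Then, for some $c_4>0$ in \eqref{eta} and all large $n$,
\[
\PP\big(\mM_{\star\mD}\subset\hat\mM_{\mD,\gamma}\big)\ge1-s\,\eta_n .
\]
\end{enumerate}
\end{thm}

These are the two conclusions of Theorem 3 of BFV. Our Conditions \ref{c2}(i) and \ref{c2}(ii) are their 2(ii) and 2(iv), and their bound 2(i) on the Fisher information is not needed. In three places we have written the hypotheses in the form that their proof uses, which differs from the printed form.

First, the two exponentials in Condition \ref{c2}(i) are missing from their display. They are present in Condition D of \citet{FS10}, from which BFV take the tail bound for $Y$.

Second, $k_n$ serves in their proof as a Lipschitz constant of the loss, and they write $b'(K_nB(q+1))$ for the maximum of $|b'|$. The two expressions agree for the normal, binomial and Poisson models.

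Third, their Condition 2(iii) is alternative (b) with the indicator $I(|X_j|>K_n)$. Under (a) we need no condition of this kind. Alternative (a) fails only if $\eta_n>1$ for infinitely many $n$, that is, only if the theorem is vacuous infinitely often. We include (b) to cover such sequences $K_n$ as well. It truncates all of $\bX_{\mC j}$, as does the theorem of \citet{FS10} that BFV invoke, and for these sequences we make no claim when $X_j$ alone is truncated.

Screening is useful only if the selected set is also small. This is a short consequence of Theorem \ref{t2} under the first two parts of Condition 3 of BFV. Let $\tilde\bX_\mD=(\tilde X_j)_{j\in\mD}$ and $\bSigma_{\mD|\mC}=\E\,\tilde\bX_\mD\tilde\bX_\mD^T$.

\begin{condition}\label{c3}
There are constants $\sigma,L,\mu>0$ such that
\begin{enumerate}
\item[(i)] $\Var(\theta^\star)\le\sigma^2$ and $b''\le L$;
\item[(ii)] $\lambda_{\min}(\E\, m_j\bX_{\mC j}\bX_{\mC j}^T)\ge\mu$ for all $j\in\mD$.
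\end{enumerate}
\end{condition}

\begin{thm}\label{t3}
Assume the hypotheses of Theorem \ref{t2}(i) and Condition \ref{c3}. Let $\gamma=c_6n^{-\kappa}$ with $c_6>0$. Then, for some $c_4>0$ in \eqref{eta} and all large $n$,
\[
\PP\Big(|\hat\mM_{\mD,\gamma}|\le\Big(\frac{2L\sigma}{\mu c_6}\Big)^2n^{2\kappa}\lambda_{\max}(\bSigma_{\mD|\mC})\Big)\ge1-d\,\eta_n .
\]
\end{thm}

This is Theorem 4 of BFV without their Condition 3(iii). The threshold is the one used in their proof; their statement prints $n^{-2\kappa}$. The proof is in Appendix \ref{a3}.

\section*{APPENDIX}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{t1}}\label{a1}

\begin{proof}
Put $\Delta_j=\theta_j-\theta_\mC$, so that $m_j\Delta_j=b'(\theta_j)-b'(\theta_\mC)$. As BFV observe, the score equations \eqref{score} give
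\[
\E\, m_j\Delta_j\bX_\mC=0,\qquad \E\, m_j\Delta_jX_j=\E\{Y-b'(\theta_\mC)\}X_j=\rho_j ,
\]
the last step because $X_j-\tilde X_j$ is linear in $\bX_\mC$. Since $\Delta_j-\beta_j^MX_j$ is also linear in $\bX_\mC$,
\begin{equation}\label{ident}
\E\, m_j\Delta_j^2=\beta_j^M\rho_j .
\end{equation}
By the Cauchy--Schwarz inequality, $\rho_j^2\le\E\, m_jX_j^2\cdot\E\, m_j\Delta_j^2\le c_2|\beta_j^M||\rho_j|$. Hence $|\beta_j^M|\ge|\rho_j|/c_2$, and Condition \ref{c1}(i) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{a2}

The main step is deterministic. Its first paragraph is the usual segment argument for convex functions \citep[Lemma 2]{HP93}, here applied to a nonrandom function.

\begin{lem}\label{l1}
Let $F$ and $F_n$ be differentiable convex functions on $\R^\nu$, let $\mB\subset\R^\nu$ be compact and convex, and let $\bbeta_0\in\mB$ and $\delta,\lambda>0$. Suppose that
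\begin{equation}\label{growth}
F(\bbeta)-F(\bbeta_0)>\lambda\delta\quad\text{for all $\bbeta\in\mB$ with $\|\bbeta-\bbeta_0\|=\delta$.}
\end{equation}
For $\bu\in\{\pm\be_1,\ldots,\pm\be_\nu\}$, let $\bv_\bu$ minimize $F(\bbeta)-\lambda\bu^T\bbeta$ over $\mB$. If
\begin{equation}\label{test}
\|\nabla F_n(\bv_\bu)-\nabla F(\bv_\bu)\|_1\le\lambda/2\quad\text{for each of these $2\nu$ vectors $\bu$,}
\end{equation}
then every minimizer $\hat\bbeta$ of $F_n$ over $\mB$ satisfies $\|\hat\bbeta-\bbeta_0\|_\infty<3\delta$.
\end{lem}

\begin{proof}
On the segment from $\bbeta_0$ to $\bv_\bu$, the convex function $F(\bbeta)-\lambda\bu^T\bbeta$ never exceeds its value at $\bbeta_0$. By \eqref{growth}, it does exceed that value at each point of $\mB$ at distance $\delta$ from $\bbeta_0$. Therefore $\|\bv_\bu-\bbeta_0\|<\delta$.

Let $D=\|\hat\bbeta-\bbeta_0\|_\infty$. Choose $\bu$ with $\bu^T(\hat\bbeta-\bbeta_0)=D$, and write $\bv=\bv_\bu$. The optimality of $\bv$ and the convexity of $F_n$ give, respectively,
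\[
\{\nabla F(\bv)-\lambda\bu\}^T(\hat\bbeta-\bv)\ge0,\qquad
\nabla F_n(\bv)^T(\hat\bbeta-\bv)\le F_n(\hat\bbeta)-F_n(\bv)\le0 .
\]
Together with \eqref{test}, these yield
\[
\lambda(D-\delta)<\lambda\bu^T(\hat\bbeta-\bv)\le\{\nabla F(\bv)-\nabla F_n(\bv)\}^T(\hat\bbeta-\bv)\le\frac\lambda2(D+\delta).
\]
Thus $D<3\delta$.
\end{proof}

We apply the lemma after the truncation used by \citet{FS10} and BFV. Fix $j\in\mD$. No constant below, and no lower bound on $n$, depends on $j$. Write
\[
\nu=q+1,\quad \bZ=\bX_{\mC j},\quad \bbeta_0=\bbeta^M_{\mC j},\quad \ell_{\bbeta}=l(\bZ^T\bbeta,Y),\quad
\Lambda_n=\{\|\bZ\|_\infty\le K_n,\ |Y|\le K_n^\star\}.
\]
By \eqref{glm}, $\E(e^{\pm s_0Y}|\bX)=\exp\{b(\theta^\star\pm s_0)-b(\theta^\star)\}$, so $\E e^{s_0|Y|}\le s_1$. The vector $\bZ$ has $q$ coordinates besides the constant, and $\nabla\ell_{\bbeta}=\{b'(\bZ^T\bbeta)-Y\}\bZ$. Markov's inequality, a union bound and the definition of $k_n$ now give
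\begin{equation}\label{env}
\PP(\Lambda_n^c)\le\pi_n:=r_2\exp(-r_0K_n^\alpha),\qquad
H:=\max_{\bbeta\in\mB}\|\nabla\ell_{\bbeta}\|_\infty\le k_nK_n\ \text{ on }\Lambda_n .
\end{equation}
The rate assumption implies that $k_nK_n\le\sqrt n$ for all large $n$.

The next lemma shows that truncation has little effect on the risk. It corresponds to a hypothesis of the theorem of \citet{FS10}, and it is the only place where Condition \ref{c2}(iii) is used.

\begin{lem}\label{l2}
Under the hypotheses of Theorem \ref{t2}(i), there is a constant $C$ such that
\[
|\E(\ell_{\bbeta}-\ell_{\bbeta_0})I(\Lambda_n^c)|\le C\big(n^{-1/2}\|\bbeta-\bbeta_0\|_1+n^{-1}\big)
\]
for all large $n$ with $n\pi_n\le1$ and all $\bbeta\in\mB$ with $\|\bbeta-\bbeta_0\|\le\varepsilon_1$.
\end{lem}

\begin{proof}
Suppose that (a) holds. For the same pair $(\bZ,Y)$, the bounds \eqref{env} are valid at every level $K_i$. Hence $\PP(H>\sqrt i)\le\pi_i\le1/i$ for all integers $i$ beyond a fixed one. Taking $i=\lfloor t^2\rfloor$ gives $\PP(H>t)\le2/t^2$ for $t\ge\sqrt n$, so
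\[
\E\, H I(\Lambda_n^c)\le\sqrt n\,\pi_n+\int_{\sqrt n}^\infty 2t^{-2}\,dt\le3n^{-1/2}.
\]
The claim follows because $|\ell_{\bbeta}-\ell_{\bbeta_0}|\le H\|\bbeta-\bbeta_0\|_1$.

Suppose instead that (b) holds, and write
\[
\ell_{\bbeta}-\ell_{\bbeta_0}=\{b(\bZ^T\bbeta)-b(\bZ^T\bbeta_0)\}-Y\bZ^T(\bbeta-\bbeta_0).
\]
The term in braces contributes $o(n^{-1})$ on $\{\|\bZ\|_\infty>K_n\}$. On the rest of $\Lambda_n^c$ it contributes at most $k_nK_n\pi_n\|\bbeta-\bbeta_0\|_1\le n^{-1/2}\|\bbeta-\bbeta_0\|_1$. By the Cauchy--Schwarz inequality, the last term contributes at most $(\E Y^2\|\bZ\|_\infty^2)^{1/2}n^{-1/2}\|\bbeta-\bbeta_0\|_1$. The expectation here is bounded, since Condition \ref{c2}(i) bounds the fourth moments of $Y$ and $\|\bZ\|_\infty$.
\end{proof}

We use the inequality of \citet{Hoe63} in the following form. If $\bar W$ is the mean of $n$ independent variables with values in $[-M,M]$, then $\PP(|\bar W-\E\bar W|>t)\le2\exp\{-nt^2/(2M^2)\}$ for all $t>0$.

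\begin{proof}[Proof of Theorem \ref{t2}]
We first show that, for all large $n$,
\begin{equation}\label{one}
\PP\big(|\hat\beta_j^M-\beta_j^M|\ge c_3n^{-\kappa}\big)\le\eta_n .
\end{equation}
We may assume $n\pi_n\le1$, since otherwise $\eta_n>1$. We may also assume $c_3\le3\varepsilon_1$, since decreasing $c_3$ enlarges the event. Set
\[
\delta=c_3n^{-\kappa}/3,\qquad\lambda=V\delta/2,\qquad
F(\bbeta)=\E\,\ell_{\bbeta} I(\Lambda_n),\qquad F_n(\bbeta)=\PP_n\ell_{\bbeta} I(\Lambda_n).
\]
Both functions are convex. As $(\bZ,Y)$ is bounded on $\Lambda_n$, they are differentiable and $\E\nabla F_n=\nabla F$. Since $\sqrt n\,\delta\to\infty$, Condition \ref{c2}(ii) and Lemma \ref{l2} give $F(\bbeta)-F(\bbeta_0)\ge V\delta^2-o(\delta^2)$, uniformly over $\bbeta\in\mB$ with $\|\bbeta-\bbeta_0\|=\delta$. Thus \eqref{growth} holds for large $n$.

The points $\bv_\bu$ are chosen from $F$ alone and are not random. By \eqref{env}, each of the $2\nu^2$ coordinates of the vectors $\nabla F_n(\bv_\bu)$ is a mean of $n$ independent variables bounded in absolute value by $k_nK_n$. Hoeffding's inequality with $t=\lambda/(2\nu)$ shows that \eqref{test} fails with probability at most
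\[
4\nu^2\exp\Big\{-\frac{V^2c_3^2}{288\,\nu^2}\cdot\frac{n^{1-2\kappa}}{(k_nK_n)^2}\Big\}
\le\exp\Big\{-c_4\frac{n^{1-2\kappa}}{(k_nK_n)^2}\Big\}.
\]
Here $c_4=V^2c_3^2/(300\,\nu^2)$, and the inequality holds for large $n$ by the rate assumption.

Outside a further event of probability at most $n\pi_n$, all $n$ observations satisfy the bounds defining $\Lambda_n$. Then $F_n$ is the untruncated sample risk, which $\hat\bbeta^M_{\mC j}$ minimizes over $\mB$. Lemma \ref{l1} gives $|\hat\beta_j^M-\beta_j^M|<3\delta=c_3n^{-\kappa}$, and \eqref{one} is proved.

Part (i) follows by summing \eqref{one} over $j\in\mD$. For part (ii), take $c_3=c_1/(2c_2)$ and sum over $j\in\mM_{\star\mD}$ only. By Theorem \ref{t1}, with probability at least $1-s\eta_n$ every such $j$ satisfies
\[
|\hat\beta_j^M|>|\beta_j^M|-c_3n^{-\kappa}\ge c_3n^{-\kappa}\ge\gamma . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{a3}

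\begin{proof}
Following \citet{FS10} and BFV, we bound $\sum_j(\beta_j^M)^2$ and then count. By \eqref{ident} and Condition \ref{c3}(ii), $\mu(\beta_j^M)^2\le\beta_j^M\rho_j$, so $|\beta_j^M|\le|\rho_j|/\mu$.

Let $R=b'(\theta^\star)-b'(\theta_\mC)$, which is square integrable because $b'$ is Lipschitz. By \eqref{score}, $\E R\bX_\mC=0$, and so $\E R=\E R\theta_\mC=0$. Since $0<b''\le L$,
\[
\E R^2\le L\,\E R(\theta^\star-\theta_\mC)=L\,\E R(\theta^\star-\E\theta^\star)\le L\sigma(\E R^2)^{1/2}.
\]
Hence $(\E R^2)^{1/2}\le L\sigma$. The vector $\brho=(\rho_j)_{j\in\mD}$ equals $\E R\tilde\bX_\mD$, and therefore
\[
\|\brho\|^2=\E R\,\brho^T\tilde\bX_\mD\le L\sigma\,\lambda_{\max}(\bSigma_{\mD|\mC})^{1/2}\|\brho\| .
\]
It follows that $\sum_{j\in\mD}(\beta_j^M)^2\le(L\sigma/\mu)^2\lambda_{\max}(\bSigma_{\mD|\mC})$.

By Theorem \ref{t2}(i) with $c_3=c_6/2$, with probability at least $1-d\eta_n$ every selected $j$ has $|\beta_j^M|>\gamma/2$. The number of such indices is at most $4\gamma^{-2}\sum_{j\in\mD}(\beta_j^M)^2$, which gives the stated bound.
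\end{proof}

\end{document}
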